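# Noise versus chaos in the causal Fisher–Shannon plane: a separation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the location of a time series in the causal Fisher–Shannon plane $\mathcal H\times\mathcal F$ tells chaos from noise. We prove this in the limit of large pattern length $D$, and show that no fixed $D$ suffices. With patterns labelled by their Lehmer code, $\mathcal F$ converges for every stationary ergodic process without ties. The limit is 1 for deterministic processes, is less than 1 for noisy ones, and is 0 only for independent ones. For $f^{-k}$ noises with $0\le k<3$, $\mathcal F$ stays below an explicit constant smaller than 1, while $\mathcal H\to\min\{1,(3-k)/2\}$. For the other common labelling we prove a zero–one law under narrower hypotheses.

## I. Introduction

A recorded time series seldom comes with the law that produced it. Low-dimensional chaos and random forcing both give irregular, broad-band signals, yet they call for different models. A popular way to choose between them is to compute information quantifiers of the Bandt–Pompe distribution of ordinal patterns [1, 2].

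Rosso, Olivares and Plastino [3], building on Ref. [4], used the normalized Shannon entropy $\mathcal H$ and a discrete Fisher information $\mathcal F$. At pattern length $D=6$ they found numerically that 27 chaotic maps lie above the curve traced by noises with $f^{-k}$ spectrum. They concluded that the planar location reveals the nature of the dynamics.

Later work on $\mathcal F$ keeps $D$ fixed. It treats the effect of reordering the patterns [5] and the sampling distribution of the estimator [6]. We know of no theorem by which $\mathcal F$ separates the two kinds of dynamics.

More is known about the entropy. It grows at most linearly in $D$ for piecewise monotone interval maps [7], so that $\mathcal H\to0$. However, Maga and Szepessy [8] recently showed that for a generic continuous Lebesgue-preserving interval map, $\mathcal H$ has lower limit 0 and upper limit 1. Thus $\mathcal H$ does not recognize determinism in general. For $1/f$ noise and fractional Brownian motion, superlinear growth of the entropy has been studied numerically [9].

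Here we replace the numerical evidence by theorems on whole classes of processes. The key observation is that $\mathcal F$ is, up to an end term, the squared Hellinger distance between a random integer and its successor modulo $D!$. These distances increase with $D$, and determinism forces their limit to be maximal.

## II. Shannon entropy and Fisher information of ordinal patterns

Let $(X_n)$ be a real process whose values are almost surely (a.s.) distinct. The ordinal pattern of a window of $D$ consecutive values is commonly written in one of two ways [10]:

- the *rank word* lists the ranks of the values in order of time;
- the *sorting word* lists the times in order of increasing value.

Let $p_0,\dots,p_{D!-1}$ be the probabilities of the rank words in lexicographic order, which is the Lehmer code of the window [11]. The quantifiers are

$$S_D=-\sum_i p_i\ln p_i,\qquad \mathcal H_D=\frac{S_D}{\ln D!},\qquad \mathcal F_D=\frac12\sum_{i=0}^{D!-2}\big(\sqrt{p_{i+1}}-\sqrt{p_i}\big)^2. \tag{1}$$

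Ref. [3] changes the factor $1/2$ when a monotone pattern has probability one, which never happens below. It prescribes lexicographic order without specifying the word, so we treat both. We write $\mathcal F^*_D$ for the value obtained from sorting words. The entropy is the same for every labelling.

The *affinity* of two probability measures is $A(P,Q)=\int\sqrt{dP\,dQ}$. It equals 1 exactly when $P=Q$, and 0 exactly when they are mutually singular. It cannot decrease when the same measurable map is applied to both.

The label of the window $(X_{-D+1},\dots,X_0)$ is

$$L_D=\sum_{j=1}^{D-1}c_j\,j!,\qquad c_j=\#\{0\le i<j: X_{-i}<X_{-j}\}. \tag{2}$$

The digits $c_j$ do not depend on $D$, so $L_{D+1}\equiv L_D \pmod{D!}$. Hence $L=(L_D)$ lies in the inverse limit of the groups $\mathbb Z/D!\,\mathbb Z$. Let $\nu$ and $\nu^+$ be the laws of $L$ and $L+1$, and put

$$A_D=\sum_{i \bmod D!}\sqrt{p_ip_{i+1}}.$$

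Expanding Eq. (1) gives

$$\mathcal F_D=1-A_D-\tfrac12\big(\sqrt{p_0}-\sqrt{p_{D!-1}}\big)^2. \tag{3}$$

**Lemma 1.**

(i) $A_D$ is nonincreasing and converges to $A(\nu,\nu^+)$.

(ii) Let $\mu$ be the law of any family of observations containing the window. Let $\tilde\mu$ be its law after $X_{-1}$ and $X_0$ are exchanged. Then $\mathcal F_D\le1-\frac12A(\mu,\tilde\mu)$.

*Proof.* (i) We use the classical argument going back to Kakutani [12]. The number $A_D$ is the affinity of $\nu$ and $\nu^+$ restricted to the $\sigma$-field of the residue modulo $D!$. These fields increase and generate the Borel field, so $A_D$ is nonincreasing. The densities of the two restrictions with respect to $\nu+\nu^+$ are bounded martingales, and they converge to the unrestricted densities. Dominated convergence gives the limit.

(ii) The exchange swaps the labels $2j$ and $2j+1$. Therefore $2A_D\ge2\sum_j\sqrt{p_{2j}p_{2j+1}}\ge A(\mu,\tilde\mu)$. ∎

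Below, $S(\cdot)$ denotes discrete entropy and $h(\cdot)$ differential entropy.

**Lemma 2.**

(i) For $\delta>0$ and $Y_j=\lfloor X_j/\delta\rfloor$,

$$S_D\le S(Y_1,\dots,Y_D)+\sum_{i=1}^D\ln\sum_{j=1}^D\mathbb P(|X_i-X_j|\le\delta).$$

(ii) If the window has a density with finite entropy and $\mathbb E(X_i-X_j)^2\le s^2$ for $1\le i,j\le D$, then

$$S_D\ge\ln D!+h(X_2,\dots,X_D\mid X_1)-\tfrac{D-1}2\ln(2\pi es^2)-\tfrac12\ln D.$$

*Proof.* (i) Let $n_i=\#\{j:Y_j=Y_i\}$. Given $Y$, only the order inside each cell is unknown, which leaves at most $\prod_in_i$ patterns. Apply Jensen's inequality to $\mathbb E\ln n_i$.

(ii) The pattern is a function of the differences $X_j-X_1$, $2\le j\le D$. Their joint entropy is at least $h(X_2,\dots,X_D\mid X_1)$. For independent $N(0,s^2)$ variables the pattern is uniform, and the differences have density

$$(2\pi s^2)^{-(D-1)/2}D^{-1/2}\exp\Big(-\sum_j\frac{(x_j-\bar x)^2}{2s^2}\Big).$$

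By data processing, $\ln D!-S_D$ is at most the Kullback–Leibler divergence of the law of our differences from this density. Finally, $\mathbb E\sum_j(X_j-\bar X)^2\le(D-1)s^2$. ∎

## III. The chaotic and stochastic systems considered

We call a process *admissible* if it is stationary and ergodic and its values are a.s. distinct. Noninvertible maps are given a past by the natural extension.

The distribution function $G$ of an admissible process is continuous, since an atom would recur. By the ergodic Glivenko–Cantelli theorem, a.s. for all $j\ge0$,

$$X_{-j}=G^{-1}(U_{-j}),\qquad U_{-j}:=G(X_{-j})=\lim_{D\to\infty}\frac{\#\{0\le i<D:X_{-i}\le X_{-j}\}}{D}. \tag{4}$$

The fact that order and marginal determine an ergodic process is due to Bandt and Shiha [13].

### i. Chaotic maps

We call a process *deterministic* if its remote past fixes its present. Precisely, there must be a set of pasts $(x_0,x_{-1},\dots)$ of probability one in which no two distinct elements agree at all but finitely many places. Some such sets below are Borel images of Borel sets, and so are universally measurable.

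**Lemma 3.** An admissible process is deterministic in each of the following cases.

(a) $X_n=f(X_{n-1},X_{n-2},\dots)$ a.s., for some measurable $f$.

(b) $X_n=\varphi(s_n)$ and $s_{n+1}=T(s_n)$, where $T$ is a real-analytic map of a real-analytic manifold with an ergodic invariant probability, and $\varphi$ is real-analytic or an angular coordinate.

*Proof.* Case (a) follows by induction on time.

For (b) we adapt a Noetherian argument from observability theory [14]. The sets

$$W_m=\{(s,s'):\varphi(T^js)=\varphi(T^js')\text{ for }0\le j\le m\}$$

are common zero sets of growing families of analytic functions. For an angle, use one minus the cosine of the difference. The ring of functions analytic near a closed cube is Noetherian [15], so the sequence $W_m$ is eventually constant on each compact set.

Choose a compact set $K$ of probability greater than $1/2$, and an $m$ beyond which $W_m\cap(K\times K)$ is constant. Almost every backward orbit visits $K$ with frequency greater than $1/2$. Any two such orbits are therefore in $K$ together at arbitrarily remote times.

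If their observations agree in the remote past, then at one such time the pair lies in $W_m$. It then lies in every $W_{m'}$, so all later observations agree too. ∎

The lemma covers each of the 27 maps of Ref. [3], defined in Ref. [16], in at least one coordinate. It applies to any ergodic invariant probability under which that coordinate has no ties. Case (a) contains the eleven one-dimensional maps, the Lozi and gingerbreadman maps, and the angle of the dissipative standard map. The other thirteen maps are analytic on a Euclidean space or a torus.

### ii. Noises

We call an admissible process *noisy* if the conditional law of $X_0$ given the past a.s. has the same null sets as one fixed measure $\lambda$. With $\lambda$ the Lebesgue measure, this includes any admissible process with additive independent Gaussian errors, however small. The errors may enter the recursion for $X_n$ or its observation.

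We treat the $f^{-k}$ noises separately, following the recipe of Ref. [3]. Let $\varepsilon\in\mathbb R^N$ have independent entries, uniform on $(-\frac12,\frac12)$. We also allow standard Gaussian entries. Put

$$X=\Gamma\varepsilon, \tag{5}$$

where $\Gamma$ is the symmetric circulant matrix with eigenvalue $|\omega|^{-k/2}$ at each nonzero Fourier frequency $\omega\in(-\pi,\pi]$. The eigenvalue at $\omega=0$ does not affect patterns, and we set it to 1. Times are taken modulo $N$, and $e_j$ are the unit vectors.

We need two estimates, with constants depending only on $k$. First, $\mathbb E(X_n-X_0)^2$ is a constant multiple of

$$V(n)=\frac1N\sum_{\omega\ne0}4\sin^2(n\omega/2)\,|\omega|^{-k}.$$

For $1\le n\le N/2$,

$$V(n)=O(1)\ \ (k<1),\qquad V(n)=O(\ln2n)\ \ (k=1),\qquad V(n)\asymp n^{k-1}\ \ (1<k<3). \tag{6}$$

The upper bounds follow from $4\sin^2(n\omega/2)\le\min\{n^2\omega^2,4\}$ on splitting the sum at $|\omega|=1/n$. For the lower bound, keep only $0<\omega\le\pi/n$, where $\sin(n\omega/2)\ge n\omega/\pi$.

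Second,

$$\gamma:=\|\Gamma^{-1}e_j\|_1=O(1). \tag{7}$$

Indeed, the periodic extension of $|\omega|^{k/2}$ is Hölder continuous and of bounded variation, so its Fourier coefficients are absolutely summable [17, Ch. VI]. Sampling at $N$ frequencies periodizes the coefficients and cannot increase their $\ell^1$ norm. Resetting the eigenvalue at zero adds at most 1.

## IV. Results and discussion

### i. The Fisher coordinate detects determinism

**Theorem 1.** For every admissible process, $\mathcal F_D$ converges to $\mathcal F_\infty=1-A(\nu,\nu^+)$, and $\mathcal F_D\le\mathcal F_\infty$ for all $D$. Moreover:

(a) if the process is deterministic, then $\mathcal F_\infty=1$;

(b) if it is noisy, then $\mathcal F_\infty<1$;

(c) $\mathcal F_\infty=0$ if and only if the $X_n$ are independent.

*Proof.* The variable $\arctan X_0-\arctan X_{-1}$ is a.s. nonzero and has mean zero. So ascents and descents both have positive probability, and by ergodicity both occur in almost every past. Hence the two monotone patterns have probabilities $p_0,p_{D!-1}\to0$. The first assertions now follow from Eq. (3) and Lemma 1(i).

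(a) Let $E$ be a set of pasts as in the definition of determinism. Remove a null set so that its elements have distinct entries, contain an ascent, and satisfy Eq. (4). Suppose that $x,x'\in E$ and $L(x')=L(x)+1$.

Since $x$ contains an ascent, $L_m(x)\ne m!-1$ for some $m$. Adding 1 therefore leaves all digits $c_j$ with $j\ge m$ unchanged. In a window of length $D>m$, the leading digits $c_{D-1},\dots,c_m$ determine the first $D-m$ letters of the rank word. So $x_{-j}$ and $x'_{-j}$ have the same rank whenever $m\le j<D$.

Letting $D\to\infty$ in Eq. (4) gives $x_{-j}=x'_{-j}$ for all $j\ge m$. Determinism then gives $x=x'$, which contradicts $L(x')\ne L(x)$.

Thus $L(E)$ and $L(E)+1$ are disjoint. They carry $\nu$ and $\nu^+$ respectively, so $A(\nu,\nu^+)=0$.

(b) Let $\mu$ be the law of $(X_0,X_{-1},\dots)$ and $\mu'$ that of $(X_{-2},X_{-3},\dots)$. Applying the hypothesis twice shows that $\mu$ has the same null sets as $\lambda\otimes\lambda\otimes\mu'$. This product is invariant under exchange of the first two coordinates. Hence $\mu$ and $\tilde\mu$ are equivalent and $A(\mu,\tilde\mu)>0$. Apply Lemma 1(ii).

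(c) Independence makes all patterns equally likely, so $\mathcal F_D=0$. Conversely, $\mathcal F_\infty=0$ forces $A_D=1$, and so uniform patterns, for every $D$. Then $L$ has the same law as for an independent sequence. By Eq. (4), $(U_{-j})$ is a fixed function of $L$. So the $U_{-j}$, and with them the $X_{-j}$, are independent. ∎

For admissible Gaussian processes the alternative is exhaustive. Let $\rho$ be the density of the absolutely continuous part of the spectrum. By the Szegő–Kolmogorov formula [18], the prediction error vanishes exactly when $\int\ln\rho=-\infty$. Otherwise the process is noisy. Hence $\mathcal F_\infty=1$ if and only if $\int\ln\rho=-\infty$.

Part (a) needs no smoothness. In particular it covers the generic maps of Ref. [8], which are ergodic [19]. For them $\mathcal H_D$ oscillates between 0 and 1, while $\mathcal F_D\to1$.

### ii. Planar location of the noises and of the maps

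**Theorem 2.** Let $0\le k<3$, $D\ge3$ and $N\ge2D$. The noise (5) satisfies

$$\mathcal F_D\le1-\frac{\sqrt{3-k}}{500},\qquad \mathcal H_D=\min\Big\{1,\frac{3-k}2\Big\}+O\Big(\frac1{\ln D}\Big).$$

For $k=1$ the error term is $O(\ln\ln D/\ln D)$ instead. The implied constants depend only on $k$.

*Proof. Fisher information.* Put $u=\Gamma^{-1}(e_{-1}-e_0)$ and $v=\Gamma(e_0-e_{-1})$. Then $u\cdot v=-2$ and $v\cdot\varepsilon=X_0-X_{-1}$. Exchanging $X_{-1}$ and $X_0$ replaces $\varepsilon$ by

$$M\varepsilon=\varepsilon+(v\cdot\varepsilon)u,$$

and $M$ is a volume-preserving involution. Let $a$ be the affinity of the laws of $\varepsilon$ and $M\varepsilon$. Lemma 1(ii) gives $\mathcal F_D\le1-a/2$.

For Gaussian entries, $a=\det\big(\frac12(I+M^{\mathsf T}M)\big)^{-1/2}$. On a plane containing $u$ and $v$, the matrix $M^{\mathsf T}M$ has determinant 1 and trace $\|u\|_2^2\|v\|_2^2-2$. On the orthogonal complement it is the identity. Hence

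$$a=\frac2{\|u\|_2\|v\|_2}. \tag{8}$$

For uniform entries, $a$ is the probability that $M\varepsilon$ lies in the cube $(-\frac12,\frac12)^N$. Put $t=1/(4\|u\|_1)$, so that $t\le\|v\|_2/8$. The event

$$B=\{|\varepsilon_j|<\tfrac12-t|u_j|\text{ for all }j\}$$

has probability at least $1-2t\|u\|_1=\frac12$.

Given $B$, the variable $v\cdot\varepsilon$ is symmetric and unimodal, with variance at most $\|v\|_2^2/12$. By Chebyshev's inequality, $|v\cdot\varepsilon|\le\|v\|_2/2$ with conditional probability at least $2/3$. By unimodality, $|v\cdot\varepsilon|\le t$ with conditional probability at least $4t/(3\|v\|_2)$. In that case $M\varepsilon$ lies in the cube. Therefore

$$a\ge\frac1{6\|u\|_1\|v\|_2}, \tag{9}$$

and by Eq. (8) this also holds for Gaussian entries.

The vector $u$ is the periodization of the Fourier coefficients of $b(\omega)=(e^{i\omega}-1)|\omega|^{k/2}$. We have $|b|\le2\pi^{k/2}$ and $|b'|\le\frac52\pi^{k/2}$. Cauchy–Schwarz and Parseval give

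$$\|u\|_1\le\sup|b|+\frac\pi{\sqrt3}\sup|b'|\le7\pi^{k/2}.$$

Also $\|v\|_2^2\le N^{-1}\sum_{\omega\ne0}|\omega|^{2-k}\le3\pi^{2-k}/(3-k)$. This holds termwise for $k\le2$ and by comparison with an integral for $k>2$. Thus $\|u\|_1\|v\|_2\le40/\sqrt{3-k}$, and Eq. (9) gives the first claim.

*Entropy from below.* Varying $X_j$ with the other $N-1$ values fixed moves $\varepsilon$ along $w=\Gamma^{-1}e_j$. In the Gaussian case, the conditional variance of $X_j$ is therefore $\|w\|_2^{-2}\ge\gamma^{-2}$.

In the uniform case, $X_j$ is conditionally uniform on an interval of random length $\ell$. If $\ell<y$, then $\varepsilon+yw$ is outside the cube, which has probability at most $y\gamma$. Hence $\mathbb E\ln\ell\ge-1-\ln\gamma$.

In both cases Eq. (7) gives $h(X_j\mid\text{all other values})\ge-C$. Since conditioning reduces entropy, the chain rule yields $h(X_2,\dots,X_D\mid X_1)\ge-CD$. Lemma 2(ii) now gives

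$$S_D\ge D\ln D-D\ln s-O(D).$$

By Eq. (6) we may take $s^2$ of order $1$, $\ln 2D$ or $D^{k-1}$ in the three ranges of $k$. This proves the lower bound. Since $\mathcal H_D\le1$, it also settles the case $k\le1$.

*Entropy from above.* For $1<k<3$, put $\eta=(k-1)/2$ and $\delta=D^{\eta-1}$. Apply Lemma 2(i) to the values $X_j-X_1$, which have the same pattern.

Then $Y_1=0$ and $\mathbb E|Y_{j+1}-Y_j|=O(1/\delta)$. An integer variable with mean modulus $y$ has entropy at most $\ln(1+y)+O(1)$, so

$$S(Y_1,\dots,Y_D)\le(1-\eta)D\ln D+O(D).$$

The density of $X_n-X_0$ is log-concave, so it is bounded by the reciprocal of its standard deviation [20]. By Eq. (6),

$$\sum_j\mathbb P(|X_i-X_j|\le\delta)\le1+C\delta\sum_{n=1}^Dn^{-\eta}=O(1).$$

Hence $S_D\le(1-\eta)D\ln D+O(D)$, and $1-\eta=(3-k)/2$. ∎

By Theorems 1 and 2, for each $k_0<3$, every deterministic admissible process lies above the whole noise curve $0\le k\le k_0$ once $D$ is large. The constant 500 is not optimized. With some regularity, the abscissa of a map also converges.

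**Proposition 3.** Let $X$ be an admissible coordinate of a map $T$ in dimension $m$. Then $\mathcal H_D=O(1/\ln D)$ in each of the following cases.

(a) $T$ is polynomial on each of finitely many pieces.

(b) $T$ is Lipschitz on a bounded invariant set or on the unit torus, and $\sup_{n\ge1}\mathbb P(|X_n-X_0|\le\delta)=O(1/\ln(1/\delta))$ as $\delta\to0$.

*Proof.* (a) Suppose there are $K$ pieces, with degrees at most $d$, where $d\ge1$. Along each of the at most $K^D$ itineraries, the differences $X_i-X_j$ are polynomials of degree at most $d^D$ in the initial state. By Warren's theorem [21], $n\ge m$ polynomials of degree at most $\Delta$ in $m$ variables have at most $(4e\Delta n/m)^m$ strict sign patterns. So for $D^2\ge m$ at most $K^D(4ed^DD^2)^m=e^{O(D)}$ patterns occur.

(b) Use a grid of cubes of side $\delta=1/\lceil e^D\rceil$. The image of a cube meets at most $K$ cubes, with $K$ independent of $\delta$. There are thus $O(\delta^{-m}K^D)$ itineraries, and both terms of Lemma 2(i) are $O(D)$. ∎

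A map covered by both Lemma 3 and Proposition 3 therefore tends to the corner $(\mathcal H,\mathcal F)=(0,1)$.

### iii. The labelling by sorting words

The statements about $\mathcal H$ hold for either word. For $\mathcal F^*$ our hypotheses are narrower, but the gap is the largest possible.

**Theorem 4.**

(a) Let $X_{n+1}=f(X_n)$ be admissible. Suppose that $f$ is monotone on the values of $X$ above some level that is exceeded with positive probability. Then $\mathcal F_D^*\to1$.

(b) Let $X$ be stationary Gaussian, with correlations satisfying $r(n)\ln n\to0$ and a spectral density satisfying $\int1/\rho<\infty$. Then $(\mathcal H_D,\mathcal F_D^*)\to(1,0)$.

Part (a) includes all interval maps with finitely many monotone pieces. Part (b) includes all fractional Gaussian noises, and the Gaussian $f^{-k}$ noises of infinite length with $0\le k<1$. Counting times backward only reverses the list of words, and sorting downward amounts to replacing $X$ by $-X$.

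*Proof.* (a) Number the window $1,\dots,D$. Fix a small $\alpha>0$ and put $m=\lfloor\alpha D\rfloor$. Let $J$ be the set of the last $m$ letters of the sorting word, which are the times of the $m$ largest values. Call the word *good* if:

1. its last $m$ letters are not in decreasing order;
2. $D\notin J$;
3. for $i,j\in J$, the pair $(X_{i+1},X_{j+1})$ is ordered like $(X_i,X_j)$ if $f$ increases above the given level, and oppositely if $f$ decreases there.

No two good words are consecutive. Indeed, by condition 1 they would share their first $D-m$ letters. They would then have the same $J$ and agree on the order of every pair of times not contained in $J$. By conditions 2 and 3, the order of a pair $i<j$ in $J$ is fixed by that of $(i+1,j+1)$. Downward induction on $j$ shows that the words coincide.

Next we estimate the probability $\beta_D$ that the word is not good. By the ergodic theorem, the following hold with probability tending to one:

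- more than $m$ values exceed the given level;
- fewer than $m$ values have $G(X_j)>1-\alpha/2$;
- the first half of the window has a value with $1-\alpha/2<G(X_j)<1-\alpha/4$;
- the second half has a value with $G(X_j)>1-\alpha/4$.

These events imply conditions 1 and 3. By Eq. (4), condition 2 fails with probability tending to $\alpha$. So $\beta_D\to\alpha$.

Let $p_i$ now refer to sorting words. Every adjacent pair contains a word that is not good, so Cauchy–Schwarz gives $\sum_{i=0}^{D!-2}\sqrt{p_ip_{i+1}}\le2\sqrt{\beta_D}$. The first and last words are again the monotone patterns, whose probabilities vanish. Hence $\liminf\mathcal F_D^*\ge1-2\sqrt\alpha$. Let $\alpha\to0$.

(b) Normalize $X$ to mean 0 and variance 1. Let $g$ be the density of the window, $Q$ its inverse covariance matrix, and $Z=QX$. Since $\int1/\rho<\infty$, Kolmogorov's interpolation formula [18] gives $\operatorname{Var}(X_i\mid X_j,\,j\ne i)\ge1/q$ for a finite constant $q$. Thus $|Q_{ij}|\le q$, and Lemma 2(ii) gives $\mathcal H_D\to1$.

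We use two facts valid when $r(n)\ln n\to0$ [22, Chs. 4 and 5]. Define the level $y_\theta$ by $\mathbb P(X_0>y_\theta)=\theta/D$. The number of exceedances of $y_\theta$ in the window converges to a Poisson variable of mean $\theta$. Also, the normal comparison lemma and Berman's estimate give

$$\sum_{i\ne j}\mathbb P(X_i>y_\theta,\,X_j>y_\theta)\to\theta^2. \tag{10}$$

Fix $m$, and again let $J$ be the times of the $m$ largest values. For large $\theta$, these values lie between $y_\theta$ and $y_{1/\theta}$ with limiting probability close to one. Since $y_{1/\theta}-y_\theta\to0$, their spread $\Delta$ tends to 0 in probability.

Because $\operatorname{Cov}(Z_i,X_j)=\delta_{ij}$, the variable

$$\xi_{ij}=Z_i-Z_j-\frac{X_i-X_j}{1-r(i-j)}$$

is independent of $(X_i,X_j)$. Its variance is at most $4q$. By Eq. (10), the expected number of pairs above $y_\theta$ with $|\xi_{ij}|>K$ is at most $4q(\theta^2+o(1))/K^2$. Since $\sup_{n\ne0}r(n)<1$, it follows that $\max_{i,j\in J}|Z_i-Z_j|$ is bounded in probability.

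For a permutation $\sigma$ of the last $m$ places of the word, let $R_\sigma$ redistribute the $m$ largest values accordingly. This map preserves Lebesgue measure. The vector $z=R_\sigma X-X$ is supported on $J$, sums to zero, and has entries of modulus at most $\Delta$. Hence

$$\Big|\ln\frac{g(R_\sigma X)}{g(X)}\Big|=\Big|z\cdot Z+\tfrac12z^{\mathsf T}Qz\Big|\le m\Delta\max_{i,j\in J}|Z_i-Z_j|+qm^2\Delta^2,$$

which tends to 0 in probability. Cauchy–Schwarz on each pattern, followed by Fatou's lemma, gives

$$1\ge\sum_w\sqrt{p_wp_{\sigma w}}\ge\mathbb E\sqrt{g(R_\sigma X)/g(X)}\to1.$$

So both $\sum_w(\sqrt{p_w}-\sqrt{p_{\sigma w}})^2$ and $\sum_w|p_w-p_{\sigma w}|$ tend to 0, for each of the $m!$ choices of $\sigma$.

The lexicographic list splits into blocks of $m!$ words with a common prefix, and these blocks are the orbits of the $\sigma$'s. Adjacent pairs inside blocks therefore contribute $o(1)$ to $\mathcal F^*_D$. The first words of the blocks have total probability $1/m!+o(1)$, and so do the last words. Since $(\sqrt p-\sqrt{p'})^2\le p+p'$, the remaining pairs contribute at most $1/m!+o(1)$. Let $m\to\infty$. ∎

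### iv. No fixed pattern length suffices

Call a pattern distribution *balanced* if the first $D-1$ and the last $D-1$ values have the same pattern law. Balanced distributions are the normalized circulations on the overlap graph, whose vertices and edges are the patterns of lengths $D-1$ and $D$. They form a polytope $\mathcal K$ whose vertices correspond to simple cycles [23, 24].

Abrams et al. [23] determined which points of $\mathcal K$ come from measure-preserving interval maps. We need a variant of their result in which the map is chaotic and has finitely many linear pieces.

**Proposition 5.** Every strictly positive $P\in\mathcal K$ is the pattern distribution of a map of $[0,1]$ that has finitely many linear pieces, preserves Lebesgue measure, is mixing, and has positive Lyapunov exponent.

*Proof.* Fix a string $\mathbf a$ of $D$ distinct reals. For a nonempty string $\mathbf b$ of further distinct reals, let $P_{\mathbf b}\in\mathcal K$ be the pattern distribution of the periodic sequence $\mathbf{abab}\cdots$.

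Any walk in the overlap graph is realized by a string, by inserting each new value in the required gap. Running many times around a cycle shows that the $P_{\mathbf b}$ approximate every vertex of $\mathcal K$. Their convex hull therefore contains the relative interior of $\mathcal K$, and so all its strictly positive points.

Choose $\mathbf b_1,\mathbf b_2$ with lengths differing by one. Subtract small multiples of $P_{\mathbf b_1}$ and $P_{\mathbf b_2}$ from $P$ and decompose the remainder. This gives a finite sum $P=\sum_s\lambda_sP_{\mathbf b_s}$ with positive weights that includes both strings. Perturb the strings, keeping their patterns, so that no two share a letter.

Define a Markov chain on the letters. It reads $\mathbf a$, chooses $\mathbf b_s$ with probability proportional to $\lambda_s/|\mathbf a\mathbf b_s|$, reads it, and starts again. The chain is irreducible and aperiodic, and has positive entropy rate. A window starting in $\mathbf a\mathbf b_s$ stays within $\mathbf a\mathbf b_s\mathbf a$ and has distinct letters, so the stationary pattern law is $P$.

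Let $\pi_x$ and $q_{xy}$ be the stationary and transition probabilities. Divide $[0,1]$ into intervals $I_x$ of length $\pi_x$, in the order of the letters. Divide $I_x$ into parts of lengths $\pi_xq_{xy}$, and map each nonempty part affinely onto $I_y$.

This map preserves Lebesgue measure and has pattern law $P$. It is isomorphic to the chain, hence mixing. Its Lyapunov exponent is

$$\sum_{x,y}\pi_xq_{xy}\ln\frac{\pi_y}{\pi_xq_{xy}}=-\sum_{x,y}\pi_xq_{xy}\ln q_{xy}>0.\qquad∎$$

The noise (5) is stationary and has positive density near the origin, so its pattern distribution is balanced and strictly positive. For any fixed $D$, including $D=6$, and any $k$, some chaotic map therefore occupies exactly the same point of the plane as the $f^{-k}$ noise, under every labelling. The limit in Theorem 1(a) is thus needed, and it cannot be uniform over maps.

### v. Scope and conclusion

Our statements concern exact pattern probabilities, which a long record of an admissible process estimates consistently at each fixed $D$. We give no bound on the pattern length or record length that a particular system needs, and Theorem 2 does not cover $k\ge3$. The limit $\mathcal F_\infty=1$ is also reached by deterministic systems that are not chaotic, such as irrational rotations.

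For sorting words we have not determined the limit of $\mathcal F^*_D$ for general multidimensional maps, for $k\ge1$, or for correlated noises with uniform drive. In that labelling, the maps of Proposition 3 and the noises of Theorem 2 are still separated by $\mathcal H$.

In conclusion, the separation reported in Ref. [3] is an asymptotic law. In the Lehmer code, every deterministic admissible process approaches the upper edge $\mathcal F=1$ of the plane. Every noisy process, and every $f^{-k}$ noise with $0\le k<3$, keeps a positive distance from that edge at all pattern lengths.
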